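\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{demo}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lit}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\title{Every orthogonal polyhedron is illuminable from some point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We solve the illumination problem of Straus and Klee in space, for mirrors perpendicular to the coordinate axes. For rooms built with such mirrors, we show that
\begin{itemize}
\item in a bounded room of $\R^3$, almost every point illuminates every point;
\item a room of $\R^d$, possibly unbounded but containing no half-line parallel to an axis, is illuminated by $\lfloor d/3\rfloor+1$ sources;
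\item this number is optimal for every $d$. In particular, there is a periodic arrangement of flat mirrors in $\R^3$ that is not illuminable from any point.
\end{itemize}
The proofs use only the periodic orbits parallel to the axes and Kronecker's theorem.
\end{abstract}

\section*{Introduction}

Let $d\ge2$ and let $G_1,\dots,G_d$ be closed discrete subsets of $\R$. The hyperplanes $x_i=g$, $g\in G_i$, cut $\R^d$ into relatively open faces. We call them \emph{cells}, \emph{facets} or \emph{ridges} according as their codimension is $0$, $1$ or at least $2$. A \emph{room} is a connected open set $\Omega\subset\R^d$ which is a union of faces and contains no half-line parallel to an axis. The interior of any orthogonal polyhedron is a room, whatever its edge lengths and its topology. Two-sided partitions are allowed, and so are unbounded labyrinths.

A facet contained in $\Omega$ is a \emph{window}, and a facet contained in $\partial\Omega$ is a \emph{wall}. A light ray goes straight inside $\Omega$, is reflected by the walls, and stops when it meets a ridge that is not in $\Omega$. A point $x\in\Omega$ \emph{illuminates} $y\in\Omega$ if some ray goes from $x$ to $y$.

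Straus asked two questions about mirrored rooms, which Klee \cite{Klee} published for polygons.
\begin{description}
\item[Every source] Does each point illuminate the whole room? Tokarsky \cite{Tok} gave polygonal counterexamples, some of them orthogonal; see \cite{dWT} for the smallest rooms of his type. Multiplying by an interval gives counterexamples in space.
\item[Some source] Does at least one point illuminate the whole room? The answer is negative for curved walls \cite{Pen}. This is the question studied here.
\end{description}

The known positive answers come from translation surfaces. Monteil \cite{Mon} related the blocking of light on such a surface to its periodic orbits. Hubert, Schmoll and Troubetzkoy \cite{HST} proved that a point of a prelattice surface leaves at most countably many points in the dark. Leli\`evre, Monteil and Weiss \cite{LMW} obtained finiteness on every translation surface. Wolecki \cite{Wol} deduced that a rational polygon has finitely many dark pairs, so that it is illuminable from some point. The last two results rest on the description of $SL(2,\R)$-orbit closures by Eskin, Mirzakhani and Mohammadi \cite{EMM}. No such theory is available in dimension three, and we know of no earlier answer there, even for finite unions of unit cubes.

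We go back to periodic orbits. The use of twists along a periodic direction together with Kronecker's theorem comes from \cite{HST}, as does the notion of slope of a family of pairs of points. There the twists are affine automorphisms of the surface. Our rooms need not have any, so we twist one trajectory at a time.

Let $K$ be the field of real numbers that are algebraic over the field generated by $G_1\cup\dots\cup G_d$. It is countable. Real numbers are called \emph{independent} if they are algebraically independent over $K$, and a point is \emph{generic} if its coordinates are independent. Almost every point is generic.

Section \ref{s-tools} contains the twisting argument. In Section \ref{s-all} we deduce the following bound.

\medskip\noindent{\bf Theorem \ref{t-all}.} {\em Let $\Omega$ be a room of $\R^d$ and $k=\lfloor d/3\rfloor+1$. If the $kd$ coordinates of $k$ points of $\Omega$ are independent, then every point of $\Omega$ is illuminated by one of them.}\medskip

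So one source is enough for planar rooms, including the unbounded ones, and two are enough in space. Section \ref{s-bounded} is devoted to our main result.

\medskip\noindent{\bf Theorem \ref{t-main}.} {\em Let $\Omega$ be a bounded room of $\R^3$. Every generic point of $\Omega$ illuminates every point of $\Omega$.}\medskip

The rays that we construct meet no ridge between their endpoints. The last section shows that both theorems are sharp.

\medskip\noindent{\bf Proposition \ref{p-periodic}.} {\em There is a triply periodic room of $\R^3$ that is not illuminable from any point. For every $d$, there is a room of $\R^d$ that cannot be illuminated by $\lfloor d/3\rfloor$ sources.}

\medskip\noindent{\bf Proposition \ref{p-four}.} {\em There is a bounded room of $\R^4$, all of whose ridges absorb light, that is not illuminable from any point.}

\section{Background and tools}\label{s-tools}

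\subsection{Oriented points and trajectories}

An \emph{oriented point} is a pair $A=(x,\varepsilon)\in\Omega\times\{\pm1\}^d$. Its \emph{oriented coordinates} are $a_i=\varepsilon_ix_i$. A second oriented point will be written $B$, with position $y$ and oriented coordinates $b_i$.

For $v\in\R^d$, the \emph{trajectory} from $A$ with velocity $v$ is the motion, during the time interval $[0,1]$, in which $\dot x_i=\varepsilon_iv_i$ and $\varepsilon_i$ changes sign at each wall perpendicular to $e_i$. At a wall of level $x_i=w$, the number $a_i$ jumps by $\pm2w$. Let $\Lambda_i\subset K$ be the group generated by these numbers $2w$. Then
\begin{equation}\label{e-unfold}
a_i(t)\in a_i+tv_i+\Lambda_i .
\end{equation}
An \emph{$i$-event} is a time $t\in(0,1)$ with $x_i(t)\in G_i$. A trajectory is \emph{regular} if it starts in a cell and no time is an event for two coordinates. We denote by $\Lit$ the set of pairs $(A,B)$ such that a regular trajectory goes from $A$ to $B$. To prove that $x$ illuminates $y$, it is enough to find signs for which $(A,B)\in\Lit$.

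\subsection{The periodic flows}

Let $\Phi^j_sA$ be the end of the trajectory from $A$ with velocity $se_j$. If $A$ lies in a grid hyperplane, we use this notation only for $s$ so small that the motion is a translation inside $\Omega$.

Let $Q$ be a cell of the grid formed by the coordinates other than $j$. The components of the part of $\Omega$ lying over $Q$ are boxes $Q\times(\alpha,\beta)$ with $\alpha,\beta\in G_j$, which we call \emph{$j$-beams}. On such a beam, every orbit of $\Phi^j$ is a circle of length $2(\beta-\alpha)\in K$.

Let $X$ be the set of oriented points with no coordinate in $K$. The maps $\Phi^j_s$, $s\in K$, define an action on $X$ of the free product $\Gamma$ of $d$ copies of $K$. This action preserves each oriented coordinate modulo $K$. \emph{Every $\Gamma$-orbit meets every cell with every choice of signs.} Indeed, any two cells of $\Omega$ are joined by a chain of windows, both values of $\varepsilon_j$ occur on each orbit of $\Phi^j$, and $K$ is dense.

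\subsection{Twisting a trajectory}

We use Kronecker's theorem in the following form. If $\beta\in\R^n$ satisfies all the homogeneous linear relations with integer coefficients that $\alpha\in\R^n$ satisfies, then there are arbitrarily large real numbers $\Delta$ such that $\Delta\alpha$ is arbitrarily close to $\beta$ modulo $\Z^n$.

\begin{lem}\label{l-twist}
Let $\gamma$ be a regular trajectory from $A$ to $B$. Fix $j$, and let $E$ be the set of events of the other coordinates. Let $\lambda$ be a real-valued $K$-linear map on the $K$-span of $E\cup\{1\}$. Let $\delta\in\R$ be such that $\Phi^j_\delta A$ lies in a cell and
$$|\delta+\lambda(t)|<\dist(x_j(t),G_j)\qquad\text{for all }t\in E.$$
Then, for every $\eta>0$, there are regular trajectories from $\Phi^j_\delta A$ to $\Phi^j_{\delta+\lambda(1)}B$, with $|v_j|$ arbitrarily large, such that
\begin{itemize}
\item the coordinates other than $j$ are the same as for $\gamma$ at all times;
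\item at each $t\in E$, the $j$-th coordinate differs from that of $\gamma$ by less than $|\delta+\lambda(t)|+\eta$.
\end{itemize}
\end{lem}

\begin{demo}
Write $E=\{t_1<\dots<t_n\}$, $t_0=0$, $t_{n+1}=1$, and $\tau_m=t_{m+1}-t_m$. Between $t_m$ and $t_{m+1}$, $\gamma$ stays in one $j$-beam, whose circles have some length $p_m\in K$. The numbers $\lambda(\tau_m)/p_m=\lambda(\tau_m/p_m)$ satisfy every integer relation satisfied by the $\tau_m/p_m$. Hence there are arbitrarily large $\Delta$ with
$$\Delta\tau_m\equiv\lambda(\tau_m)+\eta_m\pmod{p_m}\qquad(0\le m\le n),$$
where the $\eta_m$ are arbitrarily small. Since $\sum\tau_m=1$, a small change of $\Delta$ gives $\sum\eta_m=0$.

Start from $\Phi^j_\delta A$ with velocity $v+\Delta e_j$, where $v$ is the velocity of $\gamma$. By induction on $m$, at time $t_m$ the new trajectory is at $\gamma(t_m)$ shifted along $\Phi^j$ by $\delta+\lambda(t_m)+\eta_0+\dots+\eta_{m-1}$. For $1\le m\le n$ this point lies on the same facet as $\gamma(t_m)$. So it is reflected or transmitted as $\gamma$ is, and it continues in the same beam as $\gamma$. For $m=n+1$ we get the required endpoint.
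\end{demo}

\subsection{Sliding the endpoints}

Let $A$ be generic. The coordinate $i$ of the pair $(A,B)$ is \emph{tied, with slope $\rho\in K$}, if $b_i-\rho a_i\in K$. The slope is then unique. Otherwise the coordinate is \emph{free}. Changing the $i$-th sign of $B$ changes $\rho$ into $-\rho$.

To \emph{slide} the coordinate $j$ by $(\delta,\delta')$ is to replace $(A,B)$ by $(\Phi^j_\delta A,\Phi^j_{\delta'}B)$. We only consider slides for which $\Phi^j_\delta A$ is still generic. The \emph{defect} of the slide at a tied coordinate $i\ne j$ of slope $\rho_i$ is $\theta_i=\delta'-\rho_i\delta$.

\begin{lem}\label{l-slide}
Let $\gamma$ be a regular trajectory from a generic $A$ to $B$. For each tied $i$ there is a constant $C_i$, depending only on the motion of the $i$-th coordinate, with the following property. Consider a slide of the coordinate $j$ such that, for all tied $i\neq j$,
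$$C_i|\theta_i|<\dist(x_j(t),G_j)\qquad\text{at every $i$-event }t.$$
Then the new pair is joined by a regular trajectory. Given $\eta>0$, it can be chosen so that each tied coordinate $i\ne j$ moves exactly as for $\gamma$, and so that at the $i$-events all coordinates differ from those of $\gamma$ by less than $C_i|\theta_i|+\eta$.
\end{lem}

\begin{demo}
A coordinate with $v_i=0$ has no event and can be ignored. For the other $i\neq j$, consider the two-dimensional $K$-vector space
$$V_i=\frac{1}{v_i}(K+Ka_i).$$
By \eqref{e-unfold}, each $i$-event has the form $(\kappa-a_i)/v_i$ with $\kappa\in K$, so it lies in $V_i$. Also $v_i\in b_i-a_i+K$. Hence $V_i\supset K$ if $i$ is tied, and $V_i\cap K=0$ if $i$ is free.
\begin{description}
\item[Step 1:] We arrange that a sum $\sum f_i$ with $f_i\in V_i$ lies in $K$ only when each $f_i$ does.

Consider first the indices for which $b_i$ is algebraic over $K(a_i)$. They include the tied ones. For them, $V_i$ is algebraic over $K(a_i)$. If $\sum f_i\in K$, then $f_i$ is also algebraic over the field generated by the other $a_m$. Since the $a_m$ are independent, $f_i\in K$.

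Now let $i\neq j$ be such that $b_i$ is transcendental over $K(a_i)$. Lemma \ref{l-twist}, applied to the coordinate $i$ with $\lambda=0$ and $\delta=0$, allows us to replace $v_i$ by $v_i+c$ for infinitely many $c\in K$. This keeps the endpoints and the other coordinates, and it changes $x_i$ arbitrarily little at the events of the other coordinates. Since $v_i$ is transcendental over $K(a_i)$, the numbers $1/(v_i+c)$, $c\in K$, are linearly independent over $K(a_i)$. So a given finite-dimensional $K$-subspace of $\R$ meets $(K+Ka_i)/(v_i+c)$ nontrivially for only finitely many $c$. We treat these indices one after the other, each time making $V_i$ meet trivially the sum of $K$ and of the spaces already treated.

\item[Step 2:] We choose $\lambda$.

Define $\lambda_i$ on $V_i$ by $\lambda_i(1/v_i)=0$ and $\lambda_i(a_i/v_i)=\delta$. It takes the value $-\delta$ at every $i$-event. If $i$ is tied, then $v_i\in(\rho_i-1)a_i+K$, so $\lambda_i(1)=(\rho_i-1)\delta$. In that case fix a $K$-linear map $\mu_i:V_i\to K$ with $\mu_i(1)=1$, and let $C_i$ bound $|\mu_i|$ on the $i$-events.

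Put $\lambda=\lambda_i$ on $V_i$ for free $i$, and $\lambda=\lambda_i+\theta_i\mu_i$ on $V_i$ for tied $i$. For each tied $i$ this gives $\lambda(1)=\delta'-\delta$. By Step 1, these formulas and $\lambda(1)=\delta'-\delta$ define a $K$-linear map on $K+\sum V_i$. Now $\delta+\lambda(t)$ vanishes at the events of the free coordinates, and it is at most $C_i|\theta_i|$ in absolute value at the events of a tied coordinate $i$. Lemma \ref{l-twist} concludes.
\end{description}
\end{demo}

\begin{cor}\label{c-slide}
If all the tied coordinates other than $j$ have slope $\rho$, then sliding the coordinate $j$ by $(\delta,\rho\delta)$ preserves $\Lit$ and its complement.
\end{cor}

\section{An arithmetic condition for two points to illuminate each other}\label{s-all}

\begin{prop}\label{p-slopes}
Let $A$ be generic. Then $(A,B)\in\Lit$ in each of the following cases:
\begin{enumerate}
\item at most two coordinates are tied with a nonzero slope, and these slopes are distinct;
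\item exactly three coordinates are tied, and their slopes are distinct.
\end{enumerate}
\end{prop}

\begin{demo}
\begin{description}
\item[Step 1:] All the slopes are zero.

Let $\Gamma$ act on $A$ alone. This preserves genericity and the slopes, so by Corollary \ref{c-slide} it preserves membership in $\Lit$. We may thus assume that $A$ has the same signs as $B$ and lies in a cell whose closure contains $y$. The straight segment is then a regular trajectory.

\item[Step 2:] We add one tied coordinate.

Let $J$ be a set of indices and $\rho_1\in K$ be such that
\begin{center}
$(*)$\quad every pair whose tied coordinates are those of $J$, with slope $\rho_1$, is in $\Lit$.
\end{center}
Below, the numbers $\eta_p$, $\eta_q$, $\delta$ are small, and algebraically independent over the field generated by $K$ and the coordinates of $A$ and $B$. All the slides are therefore translations in small cubes around $x$ and $y$. Note that a coordinate of slope $\rho$ becomes free when it is slid by $(\delta,\rho'\delta)$ with $\rho'\in K\setminus\{\rho\}$.

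Suppose that, besides $J$, exactly one coordinate $p$ is tied, with slope $\rho_2\ne\rho_1$. Sliding it by $(\eta_p,\rho_1\eta_p)$ gives a pair of $\Lit$, by $(*)$. So $(A,B)\in\Lit$, by Corollary \ref{c-slide}.

\item[Step 3:] We add two tied coordinates.

Suppose that, besides $J$, exactly two coordinates $p,q$ are tied, with slopes $\rho_2,\rho_3$, and that $\rho_1,\rho_2,\rho_3$ are distinct. Slide $p$ by $(\eta_p,\rho_1\eta_p)$ and $q$ by $(\eta_q,\rho_1\eta_q)$. By $(*)$, the resulting pair is joined by a regular trajectory $\gamma_0$. Let $c>0$ be a lower bound for $\dist(x_q(t),G_q)$ at the events of $\gamma_0$ for the coordinates in $J$. Choose $\delta$ with $C_i|(\rho_2-\rho_1)\delta|<c/4$ for all $i\in J$. We apply Lemma \ref{l-slide} three times, with $\eta<c/8$. The coordinates of $J$ keep the same motion throughout, so the $C_i$ do not change.
\begin{itemize}
\item Slide $q$ by $(\delta-\eta_q,\ \rho_2\delta-\rho_1\eta_q)$. The coordinate $p$ is free, and the defects at $J$ equal $(\rho_2-\rho_1)\delta$. The coordinate $q$ is now displaced from its original position by $(\delta,\rho_2\delta)$, so it is still free.
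\item Slide $p$ by $(-\eta_p,-\rho_1\eta_p)$. There is no defect. After these two slides, we still have $\dist(x_q(t),G_q)>c/2$ at the events of $J$.
\item Slide $q$ by $(-\delta,-\rho_2\delta)$. The defect at $p$ is zero, and those at $J$ equal $(\rho_1-\rho_2)\delta$.
\end{itemize}
We are back at $(A,B)$, which is therefore in $\Lit$.
\end{description}
To get the first case, let $J$ be the set of coordinates of slope zero; then $(*)$ is Step 1. To get the second, let $J$ consist of one of the three tied coordinates; then $(*)$ follows from the first case.
\end{demo}

\begin{thm}\label{t-all}
Let $\Omega$ be a room of $\R^d$ and $k=\lfloor d/3\rfloor+1$. If the $kd$ coordinates of $k$ points of $\Omega$ are independent, then every point of $\Omega$ is illuminated by one of them.
\end{thm}

\begin{demo}
Let $y\in\Omega$. By independence, a coordinate $y_i$ is tied with a nonzero slope to at most one of the sources. Since $3k>d$, some source has at most two such coordinates. We choose the signs so that their slopes are distinct, and apply Proposition \ref{p-slopes}.
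\end{demo}

In dimension three, signs can make three nonzero slopes distinct unless they all have the same absolute value. This gives a description of the dark set.

\begin{cor}\label{c-dark}
If a generic point $x$ of a room of $\R^3$ does not illuminate $y$, then there is $r>0$ in $K$ such that $y_i\in\pm rx_i+K$ for $i=1,2,3$. In particular $x$ leaves at most countably many points in the dark.
\end{cor}

\section{When is one source enough?}\label{s-bounded}

In this section $\Omega$ is a bounded room of $\R^3$. After a translation by a vector of $K^3$, we assume that $\sup_\Omega x_i=0$ for each $i$. We fix $r>0$ in $K$, and we have to illuminate the points described by Corollary \ref{c-dark}. We will give slope $r$ to two coordinates and make the third one free. This allows us to move each endpoint separately along the third axis. Boundedness then reduces the problem to a planar strip.

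\subsection{Forgetting a coordinate}

Let $N_j$ be the normal subgroup of $\Gamma$ generated by the $\Phi^j_s$, $s\in K$. For $A,A'\in X$, write $A\sim_jA'$ if $A'\in N_jA$. This relation has the following properties.
\begin{itemize}
\item It is preserved by $\Gamma$. It is also preserved by the change $\sigma_i$ of the $i$-th sign, which reverses $\Phi^i$ and commutes with the other flows.
\item For $i\ne j$, equivalent points have the same $a_i$ modulo $\Lambda_i$, by \eqref{e-unfold}.
\item A relation $A'=gA$ with $g\in\Gamma$ persists when the same small vector is added to the oriented coordinates of $A$ and $A'$, because the path described by $g$ meets the same facets. Since $K$ is dense, it follows that $\sim_j$ is preserved by $\Phi^i_s$ for every real $s$ such that the images are in $X$.
\end{itemize}

Trajectories can be replaced by elements of $\Gamma$. For $u\in K^3$ and $n\geq1$, put
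$$g_{u,n}=\big(\Phi^1_{u_1/n}\Phi^2_{u_2/n}\Phi^3_{u_3/n}\big)^n .$$
Suppose that a regular trajectory with velocity $v$ goes from $A\in X$ to $B\in X$. If $u$ is close enough to $v$ and $n$ is large enough, then
\begin{equation}\label{e-stair}
B=g_{u,n}A^*,
\end{equation}
where $A^*\in X$ is obtained by adding $v-u$ to the oriented coordinates of $A$. Indeed, the staircase described by $g_{u,n}$ is monotone in each unfolded coordinate and stays close to the trajectory. So it meets the same facets in the same order.

Call a pair $(A,B)\in X^2$ \emph{admissible} if the coordinates $1$ and $2$ are tied with slope $r$, and $a_1,a_2,a_3,b_3$ are independent. This is preserved by $\Gamma\times\Gamma$.

For an admissible pair, \emph{every velocity $v\in b-a+K^3$ gives a regular trajectory from $A$, which ends in $X$.} Indeed, an $i$-event satisfies $a_i+tv_i\in K$. For $i=1,2$, such a time $t$ lies in $K(a_i)$. It is not in $K$, since that would force $1+t(r-1)=0$, which is impossible for $t\in[0,1]$. For $i=3$, it is transcendental over $K(a_1,a_2)$. So events of different coordinates never coincide.

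\begin{prop}\label{p-forget}
Among admissible pairs, membership in $\Lit$ is preserved
\begin{enumerate}
\item by the moves $(A,B)\mapsto(\Phi^i_sA,\Phi^i_{rs}B)$, for $i=1,2,3$ and $s\in K$;
\item by replacing $A$ or $B$ with a $\sim_3$-equivalent point.
\end{enumerate}
\end{prop}

\begin{demo}
The first assertion is Corollary \ref{c-slide}. It says that $(A,B)\mapsto(gA,g^rB)$ preserves membership in $\Lit$, where $g\mapsto g^r$ is the automorphism of $\Gamma$ that multiplies all parameters by $r$.

Let $N$ be the group of those $g\in\Gamma$ such that $(A,B)\in\Lit\Leftrightarrow(A,gB)\in\Lit$ for all admissible pairs. It is normal in $\Gamma$, by the first assertion. It suffices to prove $N_3\subset N$: the statement about $A$ then follows from the first assertion, since $N_3^r=N_3$.
\begin{description}
\item[Step 1:] We show that $\Phi^3_s$ commutes with $\Phi^i_t$ modulo $N$, for $i=1,2$ and $s,t\in K$.

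Call \emph{layer} the region between two consecutive planes of the grid $G_3$. The $i$-beams have the same shape throughout a layer. So a motion along $\Phi^3$ that stays in one layer commutes with $\Phi^i$.

Let $(A,B)$ be admissible. For $\tau\in K$ between $0$ and $s$, put $B(\tau)=\Phi^3_{s-\tau}\Phi^i_t\Phi^3_\tau B$. This point only changes when $\tau$ passes one of the finitely many real values $\tau_0$ at which $\Phi^3_\tau B$ meets a plane of $G_3$. Such a value satisfies $b_3+\tau_0\in K$. Take $\tau_-<\tau_0<\tau_+$ in $K$, close to $\tau_0$. Then $B(\tau_+)=g^rB(\tau_-)$, where
$$g^r=\Phi^3_{s-\tau_+}\,\Phi^i_t\,\Phi^3_{\tau_+-\tau_-}\,\Phi^i_{-t}\,\Phi^3_{\tau_--s}.$$
Since $a_3-b_3/r\notin K$, the point $\Phi^3_{(\tau_0-s)/r}A$ is inside a layer. So, when $g$ acts on $A$, its short middle factor stays in that layer and commutes with $\Phi^i$. Hence $gA=A$, and $(A,B(\tau_-))\in\Lit\Leftrightarrow(A,B(\tau_+))\in\Lit$. Letting $\tau$ go from $0$ to $s$ proves the claim.

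\item[Step 2:] We show that $\Phi^3_s\in N$ for $s\in K$.

Let $(A,B)\in\Lit$ be admissible, joined by a trajectory of velocity $v$. The trajectory from $A$ with velocity $v+se_3$ is regular. Call $B'$ its end, so that $(A,B')\in\Lit$. By \eqref{e-stair}, $B=g_{u,n}A^*$ and $B'=g_{u+se_3,n}A^*$, with the same $A^*$. By Step 1, $g_{u+se_3,n}\,g_{u,n}^{-1}\in N\Phi^3_s$. Hence $(A,\Phi^3_sB)\in\Lit$. The converse follows by using $-s$.
\end{description}
\end{demo}

\subsection{Folding the room onto a strip}

We think of $x_1$ as the height, and we call \emph{shafts} the $1$-beams. A shaft is \emph{high} if its top is at level $0$. On a high shaft of length $h$, the oriented coordinate $a_1\in(-h,h)$ is the position on the circle $\R/2h\Z$, and $\sigma_1$ acts by $a_1\mapsto-a_1$.

For a shaft $H$, a point $A\in X$ in $H$ and $j\in\{2,3\}$, define the group
$$P_j(H)=\{s\in K\ :\ \Phi^1_sA\sim_jA\}.$$
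It contains twice the length of $H$. It does not depend on $A$. Indeed, it is unchanged by the $\sigma_i$ and by translations of $A$ inside $H$ by vectors of $K^3$, and each relation $\Phi^1_sA\sim_jA$ persists near $A$. We will use two facts.
\begin{itemize}
\item[(F1)] If $H$ and $H'$ contain $\sim_j$-equivalent points, then $P_j(H)=P_j(H')$.
\item[(F2)] If $A\sim_jA'$, if $A$ lies in a high shaft $H$, and if the $\Phi^1$-orbit of $A'$ hits a wall at time $s$, then $2(a_1+s)\in P_j(H)$.
\end{itemize}
The first is clear. For the second, note that $a_1+s\in K$. For small $t\notin K$ we have $\sigma_1\Phi^1_{s-t}A'=\Phi^1_{s+t}A'$. Hence $\sigma_1\Phi^1_{s-t}A\sim_j\Phi^1_{s+t}A$, and the positions of these two points differ by $2(a_1+s)$.

Given $\ell>0$ and $i\in\{2,3\}$, call two shafts \emph{$i$-neighbours} if they share a window perpendicular to $e_i$ that reaches above the level $-\ell$. An \emph{$i$-row} is a maximal chain of high shafts in which consecutive shafts are $i$-neighbours. It lies over a line of rectangles parallel to $e_i$.

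\begin{lem}\label{l-strip}
After exchanging the coordinates $2$ and $3$ if necessary, there are $\ell>0$ in $K$ and a $2$-row such that:
\begin{enumerate}
\item each shaft $H$ of the row has length at least $\ell$, its $2$-neighbours belong to the row, and $2\ell\in P_3(H)$;
\item either no wall separates two consecutive shafts of the row above the level $-\ell$, or $\Lambda_1\subset2\ell\Z$.
\end{enumerate}
\end{lem}

\begin{demo}
Let $h_0$ be the distance from $0$ to the next lower element of $G_1$. Suppose first that $2\ell\in P_j(H)$ for some high $H$, some $j$ and some $\ell\in(0,h_0)$. Say $j=3$. Neighbours of high shafts are then high. If $a_1$ is close to $-\ell$, both $A$ and $\Phi^1_{2\ell}A$ lie above the level $-h_0$, so they go through the same windows. Hence $2\ell\in P_3$ along the $2$-row of $H$, and the lemma holds with the first alternative.

Otherwise, the finitely many groups $P_j(H)$, with $H$ high and $j\in\{2,3\}$, are cyclic. Let $2\ell$ be the smallest positive element of their union. All high shafts have length at least $\ell$.
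\begin{description}
\item[Step 1:] An $i$-neighbour $H'$ of a high shaft $H$ is high.

Two points facing each other across the common window are $\sim_i$-equivalent. If the top of $H'$ were at a level $-\tau\in(-\ell,0)$, then (F2) would give $2\tau\in P_i(H)$, against the choice of $\ell$.

\item[Step 2:] Let $\{i,j\}=\{2,3\}$. If $H$ is high and longer than $\ell$, and if $2\ell\in P_j(H)$, then $2\ell\in P_j(H')$ for every $i$-neighbour $H'$ of $H$.

We have $P_j(H)=2\ell\Z$, so the length of $H$ is at least $2\ell$. Take $A\in X$ in $H$, just in front of the common window, with $a_1=-h\in(-\ell,0)$. The point $\Phi^1_{2\ell}A$ is $\sim_j$-equivalent to $A$ and lies at level $h-2\ell$. Push both points slightly along $\Phi^i$, so that $A$ enters $H'$. There are three cases for the second point.
\begin{itemize}
\item It is reflected. Then $P_j(H')=P_j(H)$ by (F1).
\item It enters $H'$. Then $2\ell\in P_j(H')$ by definition.
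\item It enters a shaft lying under $H'$, whose top is at a level $-\tau$ with $\ell\le\tau<2\ell-h$. Its $\Phi^1$-orbit hits this top at time $\tau+h-2\ell$. By (F2), $2(2\ell-\tau)\in P_j(H')$. Since $0<2\ell-\tau\le\ell$, the choice of $\ell$ gives $2\ell\in P_j(H')$.
\end{itemize}

\item[Step 3:] We choose the row.

Say $2\ell\in P_3(H)$. If $2\ell\in P_3$ along the whole $2$-row of $H$, we keep this row. If not, the row contains a shaft $H'$ with $2\ell\notin P_3(H')$. By Step 2, it also contains a shaft of length exactly $\ell$. For that shaft $2\ell\in P_2$. By (F1), $P_2$ is constant along a $2$-row, so $2\ell\in P_2(H')$.

Now $P_3$ is constant along the $3$-row of $H'$ and does not contain $2\ell$. So this row has no shaft of length $\ell$. By Step 2, $2\ell\in P_2$ along the whole of it. We keep this row and exchange the coordinates $2$ and $3$. The first assertion is proved.

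\item[Step 4:] We show that $\Lambda_1\subset2\ell\Z$.

Along the chosen row, $P_3=2\ell\Z$. Call $A\in X$ \emph{good} if $A\sim_3A'$ for some $A'$ in the row, above the level $-\ell$, with $a_1\equiv a_1'\pmod{2\ell}$. Good points exist. They are preserved by $\Phi^3$, and also by $\Phi^2$, since $A'$ cannot leave the row.

Let a good point $A$ move along $\Phi^1$. If it hits a wall at time $s$, then (F2), applied to $A'$, gives $a_1'+s\in\ell\Z$. By induction on the reflections, the level $w$ of each wall hit is in $\ell\Z$, and the jumps $\pm2w$ preserve the congruence. We can bring $A'$ back above the level $-\ell$ by a power of $\Phi^1_{2\ell}$, so $A$ stays good. Thus the good points are $\Gamma$-invariant. They therefore meet every shaft, and all horizontal walls have their level in $\ell\Z$.
\end{description}
\end{demo}

Let $S$ be the part of the row above the level $-\ell$, together with the windows between its shafts. We regard $S$ as a room in its own right, with a mirror floor at level $-\ell$. It is a product $\Sigma\times I$, where $I$ is an interval of the $x_3$-axis and $\Sigma$ is a rectangle of the $(x_1,x_2)$-plane with some partitions perpendicular to $e_2$.

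Let $\Psi^1,\Psi^2,\Psi^3$ be the flows of $S$. We have $\Psi^2=\Phi^2$ on $S$. Also $\Psi^1_sA=\Phi^1_{s'}A$ with $s'\equiv s\pmod{2\ell}$, and $\Psi^3_sA=\Phi^3_{s''}A$ with $s''\equiv s\pmod K$. Hence
\begin{equation}\label{e-fold}
\Psi^i_sA\sim_3\Phi^i_sA\qquad(A\in X\text{ in }S,\ s\in K,\ i=1,2,3).
\end{equation}
Every $\Gamma$-orbit meets $S$. So \eqref{e-fold} shows that every point of $X$ is $\sim_3$-equivalent to a point of $S$.

\subsection{Meeting in the strip}

\begin{thm}\label{t-main}
Let $\Omega$ be a bounded room of $\R^3$. Every generic point of $\Omega$ illuminates every point of $\Omega$.
\end{thm}

\begin{demo}
Let $x$ be generic. By Corollary \ref{c-dark}, we may assume that $y_i\in\pm rx_i+K$ for $i=1,2,3$, with $r>0$. Call the coordinate $i$ \emph{centred} if $r=1$ and $y_i\in\pm x_i+\Lambda_i$. If some coordinate is centred, we number the coordinates so that the first one is. We then number the other two as in Lemma \ref{l-strip}.

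Choose the signs so that the slopes of $(A,B)$ are $(r,r,-r)$. Slide the coordinate $3$ by $(\delta,r\delta)$, where $\delta$ is small and transcendental over $K(x_1,x_2,x_3)$. The new pair is admissible, and by Corollary \ref{c-slide} it suffices to show that it is in $\Lit$. By Proposition \ref{p-forget}, we may assume that $A$ and $B$ both lie in $S$. By the same proposition and \eqref{e-fold}, we may apply the \emph{moves}
$$(A,B)\mapsto(\Psi^i_sA,\Psi^i_{rs}B),\qquad i=1,2,\quad s\in K .$$
When $r=1$, none of these operations changes $b_i-a_i$ modulo $\Lambda_i$, for $i=1,2$. This class is zero exactly when the coordinate $i$ is centred.
\begin{description}
\item[Step 1:] It is enough to join $A$ to $B$ by a trajectory of the room $S$.

The velocity $v$ of such a trajectory lies in $b-a+K^3$. So it is regular, and so is the trajectory of $\Omega$ from $A$ with the same velocity. Let $B'$ be the end of the latter. Apply \eqref{e-stair} to both trajectories, with the same $u$ and $n$. By \eqref{e-fold} we get $B'\sim_3B$. Since $(A,B')\in\Lit$, Proposition \ref{p-forget} gives $(A,B)\in\Lit$.

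As $S$ is a product, $v_3$ can be chosen separately, and we only have to join the two points in $\Sigma$. The lines $x_2=\text{const}$ that contain a wall cut $\Sigma$ into \emph{columns}. A line between two columns contains both a wall and a window; we call it a \emph{barrier}. Whether a point faces a wall or a window of a barrier depends only on its \emph{phase} $a_1\in\R/2\ell\Z$.

\item[Step 2:] We treat the case where some sequence of moves puts $A$ and $B$ in the same column.

If their second signs agree, we join them directly, bouncing only on the floor and the ceiling. Otherwise, choose $v_2$ so that the trajectory reaches one side of the column, at a time $t\in(0,1)$, and arrives at $y_2$ at time $1$ if it is reflected there. Apply the move with $i=1$ and parameter $s$, and take $v_1=b_1-a_1+(r-1)s$, where $a_1,b_1$ are the values before the move. The final phase is then the correct one. The phase at time $t$ is
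$$a_1+t(b_1-a_1)+(1-t+tr)s .$$
Since $1-t+tr>0$, we can choose $s\in K$ so that a wall is met at time $t$.

\item[Step 3:] We treat the case where no sequence of moves puts them in the same column.

Say that $A$ is to the left of $B$. We drive $A$ to the rightmost column by moves with $i=2$. Before each barrier, we use a move with $i=1$ to place $A$ in front of a window. At the end, $A$ is to the right of $B$. The two points never share a column, so at some instant they go through the same barrier in opposite directions. In particular there is a barrier, so $\Lambda_1\subset2\ell\Z$ by Lemma \ref{l-strip}.

Stop just before this instant. Let $f:\R\to\{0,1\}$ be the indicator function of the phases that face a window of this barrier. It is periodic and nonconstant, with finitely many jumps per period. Apply a move with $i=1$ and parameter $s$. If exactly one of the two points now faced a window, they would end up in the same column. Hence
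$$f(a_1+s)=f(b_1+rs)\qquad\text{for all }s\in K .$$
Comparing the densities of the jumps of the two sides gives $r=1$.

At the instant of crossing, the second oriented coordinates of the two points are $w$ and $-w$ in some order, where $w$ is the level of the barrier. So $b_2-a_2\in\Lambda_2$, and the coordinate $2$ is centred. By our numbering, the coordinate $1$ is centred too. Thus $b_1-a_1\in\Lambda_1\subset2\ell\Z$, that is, $A$ and $B$ have the same phase. A move with $i=1$ places both of them in front of the same window. They then lie on the same horizontal periodic orbit of $\Sigma$, which joins them.
\end{description}
\end{demo}

\section{Digression: one source does not always suffice}\label{s-examples}

In both examples below, each coordinate of a ray either makes a closed loop or is symmetric about the middle time. Rays with two symmetric coordinates are excluded by looking at their midpoint, as in Tokarsky's construction \cite{Tok}. Rays with two closed coordinates are excluded by a parity property of planar periodic orbits.

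\subsection{A periodic room in space}

Read the indices modulo $3$. Let $\Omega_3$ be the complement in $\R^3$ of the mirrors
$$M_i=\{x\ :\ x_i\in\Z,\ \ (-1)^{x_i}\cos(2\pi x_{i+1})\ge0\},\qquad i=1,2,3 .$$
Each plane $x_i=n$ carries parallel strips of width $1/2$, and the strips of consecutive planes are staggered. So $\Omega_3$ is a $2\Z^3$-periodic room for the grid $\frac14\Z$.

\begin{prop}\label{p-periodic}
No point $x\in\Omega_3$ illuminates $x+(2,2,2)$. For every $d$, there is a room of $\R^d$ that cannot be illuminated by $\lfloor d/3\rfloor$ sources.
\end{prop}

\begin{demo}
Suppose that a ray goes from $x$ to $x+(2,2,2)$ in time $1$, with all initial signs positive. Put $u_i(t)=x_i+tv_i$. The $i$-th coordinate is reflected exactly when $u_i$ is an integer $n$ and $(-1)^n\cos(2\pi u_{i+1})>0$. At such integer times the cosine is never zero, since the ray would stop on the rim of a mirror. Let $\varepsilon_i$ be the final signs. Then $u_i(1)\equiv\varepsilon_iu_i(0)\pmod 2$. Among three signs two are equal, so we may assume $\varepsilon_1=\varepsilon_2$.

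If $\varepsilon_1=\varepsilon_2=-1$, then $u_1(1/2)$ and $u_2(1/2)$ are integers. So the reflection times of the first coordinate are symmetric about $1/2$. Their number is odd, hence $1/2$ is one of them. The first coordinate then retraces its path and returns to $x_1$, a contradiction.

If $\varepsilon_1=\varepsilon_2=1$, then $(v_1,v_2)=(2p,2q)$ with $p,q\in\Z$ and $p\neq0$. The $2|p|$ times in $[0,1)$ at which $u_1$ is an integer form pairs $\{t,t+1/2\}$. Within a pair, $u_1$ increases by $p$ and $\cos(2\pi u_2)$ is unchanged.
\begin{itemize}
\item If $p$ is odd, exactly one time of each pair is a reflection. The number of reflections is odd, which contradicts $\varepsilon_1=1$.
\item If $p$ is even, the reflections come in pairs whose levels $w$ have the same parity. The displacement of the first coordinate is $2p+\sum\pm2w$. This is divisible by $4$, so it is not $2$.
\end{itemize}

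Finally, let $m=\lfloor d/3\rfloor$ and consider the room $\Omega_3^m\times(0,1)^{d-3m}$. Given $m$ sources, choose $y$ so that its $s$-th block of three coordinates is that of the $s$-th source plus $(2,2,2)$, for $s=1,\dots,m$. A ray projects to a ray in each factor, so $y$ is dark.
\end{demo}

\subsection{A bounded room in dimension four}

Let $O$ be the square $(-1,1)^2$ with the partitions
$$\{x_1=0,\ \cos(2\pi x_2)\ge0\}\qquad\text{and}\qquad\{x_2=0,\ \cos(2\pi x_1)\le0\}.$$
Let $\Omega_4$ be the product $O\times O$ with all the ridges of the grid $\frac14\Z$ removed. Every ridge then absorbs light, like the posts of \cite{dWT}. Theorem \ref{t-main} covers such rooms in dimension three.

\begin{prop}\label{p-four}
No point $x\in\Omega_4$ illuminates $-x$.
\end{prop}

\begin{demo}
Since rays meet no ridge, illumination is an open condition on pairs of distinct points. So we may assume that no coordinate of $x$ is zero. Suppose that a ray goes from $x$ to $-x$, and define $u_i$ as before. We have $|x_i(t)|=\dist(u_i(t),2\Z)$. Hence, for each $i$, either $u_i(1/2)\in\Z$ or $v_i\in2\Z$. The first possibility cannot occur for two indices, since the ray would meet a ridge at time $1/2$. So in one of the two factors, say the first, $(v_1,v_2)=(2p,2q)$ with $p,q\in\Z$.

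The ray goes an odd number of times through the line $x_1=0$ of $O$, and also through the line $x_2=0$. Dividing $(p,q)$ by their greatest common divisor divides both counts by that number. So we may assume that $p$ and $q$ are coprime.

The first count is the number of negative terms among
$$\cos2\pi\big(x_2-qx_1/p+2qm/p\big),\qquad m\in\Z/p\Z .$$
If $p$ is even, the terms $m$ and $m+p/2$ are equal and the count is even. So $p$ is odd, and so is $q$ for the same reason. For odd $n>0$ we have
$$\prod_{m=0}^{n-1}\cos(\alpha+2\pi m/n)=2^{1-n}\cos n\alpha .$$
The first count is odd, so $\cos2\pi(px_2-qx_1)<0$. The second count is the number of \emph{positive} terms in the analogous list of $|q|$ cosines. It is odd, so that list has an even number of negative terms, and $\cos2\pi(qx_1-px_2)>0$. This is a contradiction.
\end{demo}

\section*{Conclusion}

For rooms whose mirrors are perpendicular to the axes, the second question of Straus has
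\begin{itemize}
\item a positive answer for all planar rooms, bounded or not;
\item a positive answer for all bounded rooms in space;
\item a negative answer for periodic rooms in space, where the optimal number of sources is two;
\item a negative answer for bounded rooms in dimension four, if ridges are allowed to absorb light.
\end{itemize}
The method needs directions in which every regular orbit is periodic, and it does not settle Klee's original question for polygons with irrational angles. It also leaves open the case of rational polyhedra that are not orthogonal, and that of orthogonal polytopes in dimension at least four when only the true edges absorb light.

\end{document}
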